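\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{\ref{thm:dual}. Theorem}
\newtheorem*{introB}{\ref{thm:aff}. Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\ShvCat}{ShvCat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\OO}{\mathscr O}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
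\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\A}{\mathbb A}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\RG}{R\Gamma}

\title{Homotopy limits of dg-categories along higher Artin stacks:\\ dualizability and 1-affineness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Quasi-coherent sheaves on a higher Artin stack form a homotopy limit of categories of dg-modules. We determine when this limit is dualizable and when the stack is 1-affine, for all stacks of finite type in characteristic zero with affine fundamental groups and unipotent higher homotopy groups. For these stacks, this answers a question of Gaitsgory (2015). In contrast to the case of 1-stacks, the answer cannot be read off from the stabilizers. As an application, the derived category of the moduli stack of perfect complexes is not dualizable, already on an open substack with two points.
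\end{abstract}

\section{Introduction}

This paper is about the dg-categories produced by homotopy descent. Throughout, $k$ is a field of characteristic zero, dg-categories are presentable, and the morphisms between them preserve colimits. For a groupoid in affine dg-schemes with nerve $X_\bullet$, Arkhipov and \O rsted (2018), building on Block, Holstein and Wei (2017), identify
\[
  \QCoh(X)=\holim_{\Delta}\QCoh(X_\bullet)
\]
with a category of $\mathrm A_\infty$-comodules. Their goal is equivariance with respect to the dg-Hopf algebra $\Omega(G)$ of forms on a group, with zero differential. If $X_\bullet$ is a Kan complex with smooth face maps, the same formula defines the derived category of a higher Artin stack $X$. To compute with such a category, for instance by integral kernels, one needs it to be dualizable, and one needs the limit to commute with tensor products.

One may ask for more. Global sections of sheaves of dg-categories fit into an adjunction
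\[
  \Loc\colon \QCoh(X)\text{-}\mathbf{mod}\rightleftarrows\ShvCat(X)\colon\Gamma(X,-),
\]
and $X$ is called \textbf{1-affine} if this is an equivalence. For 1-stacks of finite type with affine diagonal, dualizability is due to Drinfeld and Gaitsgory (2013) and 1-affineness to Gaitsgory (2015). Stefanich (2025) treats Noetherian 1-stacks with quasi-affine diagonal in all characteristics, where the answer is a condition on the stabilizers. For higher stacks, Gaitsgory showed that $B\Ga$, $B^2\Ga$ and $B^3\Ga$ are 1-affine while $B^4\Ga$ is not, and he left open what principle governs the answer. He also asked when $\Loc$ is fully faithful. The analogous problem for Betti stacks is studied by Pascaleff, Pavia and Sibilla (2025).

We answer these questions for stacks that are \textbf{special} in the sense of To\"en (2005): at every point, $\pi_1$ is affine and the higher $\pi_i$ are unipotent. This class includes moduli stacks of complexes and the stacks of non-abelian Hodge theory. The answer involves a new obstruction. A \textbf{ghost torus} is a formal family of maps $B\Gm\to X$ over a disc which is non-trivial on $\pi_1$ at the closed point and trivial on $\pi_1$ at the generic point. We prove

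\begin{introA}
For a special stack $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\QCoh(X)$ is dualizable;
\item $\QCoh(X)\otimes\E\to\holim_\Delta(\QCoh(X_\bullet)\otimes\E)$ is an equivalence for every dg-category $\E$;
\item $\Loc$ is fully faithful;
\item $\Gamma(X,-)$ commutes with colimits and with tensoring by dg-categories;
\item $X$ has no ghost torus.
\end{enumerate}
\end{introA}

\begin{introB}
A special stack $X$ is 1-affine if and only if it has no ghost torus and $\pi_{2i}(X,x)=0$ for all $i\ge2$ and all geometric points $x$.
\end{introB}

Ghost tori occur in basic examples. The complex $k[[t]]\xrightarrow{t}k[[t]]$ is generically acyclic, so the scalars acting on it form a ghost torus in the stack of perfect complexes. The derived category of that stack is therefore not dualizable, and in particular not compactly generated. Corollary~\ref{cor:moduli} settles the matter for moduli of objects in any smooth and proper dg-category. Another example is the deformation of the classifying stack of $\Omega(G)$ to a point (Example~\ref{ex:omega}).

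Several of our tools come from elsewhere. Descendable algebras are due to Mathew (2016). Left completeness was used to obstruct compact generation by Hall, Neeman and Rydh (2019), and Stefanich (2025) extended their negative result to dualizability. He also relates 1-affineness to affineness properties of the diagonal, as we do in Proposition~\ref{prop:cons}. The lifting argument in Lemma~\ref{lem:circle} is modelled on Elkik (1973). We do not treat stacks that are not special, and we do not decide whether (i) implies compact generation.

In Section~\ref{sec:stacks}, we introduce ghost tori and make two geometric reductions. In Section~\ref{sec:sheaves}, we prove (iv) for stacks whose stabilizers contain no tori, by passing to de Rham prestacks. Finally, Section~\ref{sec:main} contains the two theorems and the application.

\section{Higher Artin stacks and ghost tori}\label{sec:stacks}

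\subsection{Special stacks}

Prestacks and fibre products are derived. By a \textbf{stack} we mean a derived Artin $n$-stack, for some $n$, which is almost of finite type over $k$, is quasi-compact with quasi-compact iterated diagonals, and has bounded structure sheaf. It is presented by a Kan complex $X_\bullet$ of affine dg-schemes (Pridham 2013).

We use the following standard facts (see Gaitsgory and Rozenblyum 2017, Vol.~I, Ch.~3). The t-structure on $\QCoh(X)$ is left and right complete and compatible with filtered colimits. On complexes with a common lower bound, cohomology commutes with filtered colimits and with base change of finite Tor-dimension. As for 1-stacks, every quasi-coherent sheaf is the union of its coherent subsheaves.

At a geometric point $x$, the homotopy sheaves $\pi_i(X,x)$ of the classical truncation are algebraic groups. For special $X$, those with $i\ge2$ are vector groups. Following Drinfeld and Gaitsgory (2013), we call a special stack \textbf{safe} if no $\pi_1(X,x)$ contains a non-trivial torus. Equivalently, the identity components of these groups are unipotent.

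By a \textbf{stratum} we mean a gerbe $W\to T$ over a smooth affine scheme such that
\begin{itemize}[nosep]
\item its homotopy sheaves are smooth affine group schemes, and vector groups in degrees $\ge2$;
\item it carries a vector bundle on whose fibres the groups $\pi_1$ act faithfully.
\end{itemize}
Every non-empty reduced special stack has a non-empty open stratum. This follows from To\"en (2005, \S\S2.2--2.3) and, for the vector bundle, from Kresch (1999, Proposition~3.5.9) applied to $\tau_{\le1}W$. So every point of a special stack is the generic point of a locally closed stratum.

\begin{example}\label{ex:EM}
The algebra $\RG(B^d\Ga,\OO)$ is free graded commutative on a class $x$ of degree $d$, and $\QCoh(B^d\Ga)$ is the left completion of its module category (Lurie 2011, \S4.5). This gives three cases.
\begin{itemize}[nosep]
\item For $d=1$, the object $\OO$ is a compact generator.
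\item For even $d$, we get the $x$-torsion $k[x]$-modules. The cone of $x\colon\OO[-d]\to\OO$ is a compact generator.
\item For odd $d\ge3$, we get all modules over $k[y]$, where $y$ has degree $1-d$. It acts on the stalk as the monodromy along the sphere $1\in\pi_d(B^d\Ga)$.
\end{itemize}
A connected classical group stack with unipotent homotopy groups is a product of stacks $B^d\Ga$. Indeed, it is an affine stack (To\"en 2006, \S2.4), and its cohomology is a connected commutative Hopf algebra, hence free.
\end{example}

\subsection{Formal cocharacters}

Let $K\supset k$ be algebraically closed, and put
\[
  R=K[[t]],\qquad L=K((t)),\qquad R_m=R/t^m,\qquad Y_m=\Spec R_m\times B\Gm .
\]
A \textbf{formal cocharacter} $g$ of a special stack $X$ is a compatible system of maps $g_m\colon Y_m\to X$. The underlying maps $\Spec R_m\to X$ lift compatibly to an affine atlas, so they come from a map $\gamma\colon\Spec R\to X$. The map $g_1$ induces the \textbf{closed cocharacter} $\Gm\to\pi_1(X,\gamma_K)$.

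For a coherent sheaf $\F$, the ordinary pullback $\gamma^*\F$ is a finite $R$-module whose reductions modulo $t^m$ are compatibly graded. So $\gamma^*\F$ is graded, naturally in $\F$ and compatibly with tensor products. Let $X_\eta$ be the reduced closure of the image $\eta$ of $\gamma_L$. Then $g$ factors through $X_\eta$. Coherent sheaves on $X_\eta$, modulo those vanishing at $\eta$, form a Tannakian category, and $\gamma^*(-)\otimes_RL$ is a fibre functor with group $\pi_1(X,\gamma_L)$. The grading therefore defines the \textbf{generic cocharacter} $\Gm\to\pi_1(X,\gamma_L)$. If $g$ comes from a map $\Spec R\times B\Gm\to X$, this is the homomorphism induced by its generic fibre.

We call $g$ a \textbf{ghost torus} if its closed cocharacter is non-trivial and its generic cocharacter is trivial. A ghost torus of a locally closed substack is one of $X$. A stratum has none, since the weights of a vector bundle are constant along $\gamma$. In particular, $X$ has the same stabilizers as a stack without ghost tori, namely the disjoint union of its strata.

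\begin{example}\label{ex:omega}
Let $G$ be an affine algebraic group and $D$ the Weil restriction of $BG$ along $\{0\}\to\A^1$. This smooth 2-stack is the deformation to the normal bundle of $BG\to\Spec k$ (Hekking, Khan and Rydh 2025). Its fibres over $t\ne0$ are points. Its fibre over $0$ is the classifying stack of $G\ltimes B\mathfrak g$, a group whose functions are $\Omega(G)$ with zero differential. A non-trivial cocharacter of $G$ gives a ghost torus $\A^1\times B\Gm\to D$. So for $G=\Gm$, our theorems show that every fibre of $D\to\A^1$ is 1-affine, while $\QCoh(D)$ is not even dualizable.
\end{example}

\begin{lemma}\label{lem:modify}
Let $X$ be a non-empty special stack without ghost tori. Then there is a projective morphism $X'\to X_\red$, an isomorphism over a non-empty open $W$, such that $X'=[X''/G]$ with $X''$ smooth and safe and $G$ an affine algebraic group.
\end{lemma}

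\begin{proof}
Take an irreducible open stratum $W\subset X_\red$, with faithful bundle $E$ of rank $r$. Extend $E$ to a coherent sheaf $\F$, and take the closure of $W$ in the Grassmannian of rank $r$ quotients of $\F$. Resolution of singularities and principalization commute with smooth morphisms (Temkin 2018), so they apply to this stack. We obtain a smooth $X'$, on which $E$ extends to a quotient bundle $E'$ of $\F$. The complement of $W$ is a union of smooth divisors $D_1,\dots,D_l$ with normal crossings. They define a smooth map $\varphi\colon X'\to[\A^1/\Gm]^l$.

Let $X''\to X'$ be the torsor under $G=\mathrm{GL}_r\times\Gm^l$ that trivializes $E'$ and all $\OO(D_i)$. Suppose it is not safe. Then some non-trivial $\Gm\to\pi_1(X',x)$ acts trivially on these bundles. It lifts to a map $g_1\colon Y_1\to X'$, because the obstructions lie in the groups $H^{i+1}(\Gm,\pi_i(X',x))=0$, $i\ge2$.

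The map $\varphi g_1$ is given by trivial line bundles with sections $a_i\in K$. Extend it to all $Y_m$ by the sections $a_i+t$. Since $\varphi$ is smooth and $Y_m$ has no higher cohomology, $g_1$ extends to a formal cocharacter over this extension. Its generic point lies in $W$, and all weights on $E'$ are zero. So its image in $X$ has trivial generic cocharacter. The closed cocharacter stays non-trivial, as $X'\to X$ is representable. This is a ghost torus, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trivialize}
Let $g$ be a formal cocharacter of a special stack $X$, with trivial generic cocharacter. Then $g$ lifts along a map $\widetilde X\to X$ from a classical stack with a function $s$, such that $\widetilde X[1/s]$ is an affine scheme and $s$ has non-zero image in $R$.
\end{lemma}

\begin{proof}
We may assume that $X$ is classical, and we modify it in three steps.

First, choose a coherent sheaf $\F$ such that $\gamma^*\F\otimes L$ is a faithful representation of $\pi_1(X,\gamma_L)$. The quotient of $\gamma^*\F$ by its torsion is free, say of rank $r$, and has weight zero. A basis of it lifts $g$ to the classical stack $\Spec\operatorname{Sym}(\F^{\oplus r})$. There the generic point of the lift has trivial $\pi_1$. We replace $X$ by the reduced closure of that point. Now $X$ has a dense open stratum $W\to T$ with $\pi_1=1$. After shrinking $T$, each $\pi_i$ is a constant vector group.

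Second, let $J$ be the ideal of $X\setminus W$, and let $t^c$ generate its image in $R$. Replace $X$ by the open part of $\Spec\OO[s,J/s]$ where $J/s$ generates the unit ideal. Then $g$ lifts via $s\mapsto t^c$, and $X[1/s]=W\times\Gm$. We rename this gerbe $W\to T$.

Third, let $\pi_i=\Ga^d$ be the lowest non-zero homotopy group of $W$. As $H^{i+1}(T,\OO)=0$, we have $\tau_{\le i}W\cong T\times B^i\Ga^d$. This gives a class in $H^i(W,\OO)^d=H^i(X,\OO)^d[1/s]$. Multiply it by a power of $s$ to get a map $X\to B^i\Ga^d$, and replace $X$ by the fibre. This kills $\pi_i$ over $T$. Moreover, $g$ lifts, since $\lim_m\RG(Y_m,\OO)=R$. After finitely many repetitions, $X[1/s]=T$.
\end{proof}

\section{Sheaves of dg-categories}\label{sec:sheaves}

\subsection{Absolute prestacks}

We follow Gaitsgory (2015). A sheaf of dg-categories $\C$ on a prestack $X$ assigns to each affine $S\to X$ a $\QCoh(S)$-module $\C(S)$, compatibly with base change. We put $\Gamma(X,\C)=\lim_S\C(S)$. Such sheaves satisfy fppf descent. They form a symmetric monoidal 2-category $\ShvCat(X)$ with unit $\one$, and colimits are computed pointwise. For $f\colon X\to Y$, we have $(f_*\C)(S)=\Gamma(X\times_YS,\C)$. Quasi-compact quasi-separated dg-schemes are 1-affine. So are their formal completions along closed subsets with quasi-compact complement, and so is $BG$ for an affine algebraic group $G$ (ibid., \S2).

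We call $X$ \textbf{absolute} if all the \textbf{comparison functors}
\[
  \colim\Gamma(X,\C_i)\to\Gamma(X,\colim\C_i),\qquad
  \Gamma(X,\C)\otimes\E\to\Gamma(X,\C\otimes\E)
\]
are equivalences. Every $\QCoh(X)$-module is a colimit of modules $\QCoh(X)\otimes\E$, so $\Loc$ is then fully faithful. Hence $X$ is 1-affine if and only if it is absolute and $\Gamma(X,-)$ reflects equivalences.

A morphism $f\colon X\to Y$ is \textbf{absolute} if $X\times_YS$ is absolute for every affine $S\to Y$. By the formula for $f_*$, such morphisms are stable under base change and composition, and the condition is local on $Y$. If $f$ and $Y$ are absolute, so is $X$. Affine morphisms are absolute. So if $Y$ is affine, then $f$ is absolute if and only if $X$ is. For absolute $f$, we have the projection formula
\[
  f_*\one\otimes\C\cong f_*f^*\C,
\]
since over each affine $S$ it holds for the modules $\QCoh(S)\otimes\E$.

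An absolute $f$ is \textbf{left absolute} if $f^*\colon\one\to f_*\one$ has a left adjoint in $\ShvCat(Y)$, and \textbf{right absolute} if it has a right adjoint. These conditions are again stable under base change and composition, and local on $Y$. If $Y$ is affine, then $\QCoh(Y)$ is rigid, so continuous adjoints are automatically linear. In that case, the first condition says that $\QCoh(Y)\to\QCoh(X)$ preserves limits, and the second that $\OO_X$ is compact. In general, the projection formula turns either adjunction into an adjunction between $\Gamma(Y,\C)$ and $\Gamma(X,f^*\C)$, natural in $\C$.

\begin{lemma}\label{lem:monadic}
Let $f\colon V\to X$ be left absolute and an epimorphism of \'etale sheaves. If $V$ is absolute, so is $X$. If $X$ lies over an affine $S$ and $V\to S$ is left absolute, so is $X\to S$.
\end{lemma}

\begin{proof}
The functor $f^*\colon\Gamma(X,\C)\to\Gamma(V,f^*\C)$ is conservative, so the image of its left adjoint generates. The adjunction and the generation property both pass to colimits and tensor products. Hence the source and the target of a comparison functor for $X$ are monadic over those for $V$. The comparison for $V$ is an equivalence and identifies the two monads. This proves the first claim. For the second, $f^*$ is conservative and preserves limits, so $\QCoh(S)\to\QCoh(X)$ preserves limits.
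\end{proof}

A commutative algebra $A\in\QCoh(X)$ is \textbf{descendable} if the thick tensor ideal that it generates contains $\OO$. Then every $\QCoh(X)$-module $\mathscr M$ is the totalization of $\Mod_{A^{\otimes\bullet+1}}(\mathscr M)$ (Mathew 2016, \S3). In particular, $\Mod_A(-)$ reflects equivalences.

\begin{lemma}\label{lem:desc}
Let $f\colon V\to X$ be right absolute, and suppose that $A=f_*\OO$ is descendable. If $V$ is absolute, so is $X$. If $\OO_V$ is compact, so is $\OO_X$.
\end{lemma}

\begin{proof}
The functor $f_*$ is continuous, and $f_*f^*=A\otimes-$. So $\Mod_A\Gamma(X,\C)\to\Gamma(V,f^*\C)$ is fully faithful with a continuous right adjoint, and its source is a natural retract of its target. A comparison functor $\Phi$ for $X$ is $\QCoh(X)$-linear, and $\Mod_A(\Phi)$ is a retract of the comparison for $V$. Hence $\Phi$ is an equivalence. For the last claim, the objects $N$ for which $\RG(X,N\otimes-)$ is continuous form a thick ideal containing $A$.
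\end{proof}

\subsection{De Rham prestacks}

Recall that $X_\dR(S)=X(S_\red)$. A morphism $V\to X$ factors through the formal completion $X^\wedge_V=X\times_{X_\dR}V_\dR$. When $V$ is an atlas, we apply Lemma~\ref{lem:monadic} to the first factor and Lemma~\ref{lem:desc} to the second. For $X=BG$, this amounts to viewing representations of $G$ as representations of $\mathfrak g$ with extra structure.

\begin{lemma}\label{lem:formal}
If $V\to X$ is a smooth $n$-geometric morphism, then $V\to X^\wedge_V$ is a left absolute epimorphism.
\end{lemma}

\begin{proof}
It is an epimorphism by formal smoothness and finite presentation. So it suffices to consider its base change along an affine $S\to V\to X^\wedge_V$. This is $F^\wedge_S\to S$, where $F=V\times_XS$ is smooth over $S$ and has a section.

We use induction on $n$. If $F$ is affine, then locally $F^\wedge_S=\widehat\A^d\times S$. This prestack is 1-affine, and the pullback $M\mapsto M[[z_1,\dots,z_d]]$ preserves limits. In general, \'etale locally on $S$, the section lifts to a smooth affine chart $P\to F$. Then $P^\wedge_S\to F^\wedge_S$ is a base change of $P\to F^\wedge_P$, which is a left absolute epimorphism by induction. Since $P^\wedge_S\to S$ is left absolute, Lemma~\ref{lem:monadic} applies.
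\end{proof}

\begin{lemma}\label{lem:dRdesc}
Let $F$ be safe, and let $p\colon V\to F$ be an affine atlas such that $p_\dR$ is right absolute. Then $A=p_{\dR*}\OO$ is descendable.
\end{lemma}

\begin{proof}
Let $j\colon W\to F$ be open, with complement $Z$. The kernel of $j_\dR^*$ is identified with $\QCoh(Z_\dR)$, and $\OO$ is an extension of $j_{\dR*}\OO$ by the unit of this kernel. Both $j_{\dR*}$ and the inclusion of the kernel are $\QCoh(F_\dR)$-linear. So $A$ is descendable if its restrictions to $W_\dR$ and $Z_\dR$ are. The formation of $A$ commutes with base change. By Noetherian induction, we may therefore assume that $F\to T$ is a stratum, and we may shrink $T$.

After shrinking, there are a finite \'etale cover $T'\to T$ and a $T$-morphism $T'\to V$. Let $r\colon T'\to F$ be the composite. Then $r_{\dR*}\OO$ is an $A$-module, so it suffices to split $\OO\to r_{\dR*}\OO$. After shrinking again, $r$ factors as $T'\to F'\to F$. Here $F'\to F$ is finite \'etale, and $F'$ is the covering of $F\times_TT'$ corresponding to the identity component of $\pi_1$. For $F'\to F$, the unit is split by the normalized trace.

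It remains to see that pullback along $T'_\dR\to F'_\dR$ is fully faithful. Consider the morphisms whose pullback is fully faithful after every base change. They are closed under composition, and the condition is local on the target. They include $\A^1_\dR\to\Spec k$ by the Poincar\'e lemma. If they include $(B^i\Ga)_\dR\to\Spec k$, then they include the base point of $(B^{i+1}\Ga)_\dR$, and hence also $(B^{i+1}\Ga)_\dR\to\Spec k$. Since $F$ is safe, $T'\to F'$ is locally an iterated fibration with fibres $B^i\Ga$, $i\ge0$.
\end{proof}

\begin{lemma}\label{lem:dRright}
If $F\to B$ is a smooth morphism of stacks with safe fibres, then $F_\dR\to B_\dR$ is right absolute.
\end{lemma}

\begin{proof}
An affine \'etale morphism stays affine on de Rham prestacks, so the claim holds for it. The prestack $\A^1_\dR$ is absolute by Lemmas~\ref{lem:formal} and~\ref{lem:monadic}, and the $\mathscr D$-module $\OO=\mathscr D/\mathscr D\partial$ is compact. So the claim holds whenever $F$ is affine and \'etale over $\A^d\times B$.

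In general, we may assume that $B$ is affine, so that $F$ is safe. Choose an affine atlas $V\to F$ which is \'etale over $\A^d\times B$. If $F$ is affine, take a Zariski cover, componentwise. Otherwise, $V\to F$ has smaller geometric level than $F\to B$. Its fibres have homotopy groups $\pi_{i+1}(F)$, $i\ge1$, so they are safe. By induction, $V_\dR\to F_\dR$ is right absolute. Now base change along any affine $S\to B_\dR$, and apply Lemmas~\ref{lem:dRdesc} and~\ref{lem:desc}.
\end{proof}

\begin{proposition}\label{prop:safe}
Every safe stack $X$ is absolute.
\end{proposition}

\begin{proof}
Let $V\to X$ be an affine atlas. Then $X^\wedge_V$ is absolute by Lemmas~\ref{lem:formal} and~\ref{lem:monadic}. The map $X^\wedge_V\to X$ is a base change of $V_\dR\to X_\dR$. By Lemmas~\ref{lem:dRright} and~\ref{lem:dRdesc}, it satisfies the hypotheses of Lemma~\ref{lem:desc}.
\end{proof}

\section{Homotopy limits along higher stacks}\label{sec:main}

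\subsection{Dualizability}

Dualizability forces cohomology in high degrees to vanish in a uniform way. We shall see that a ghost torus makes the powers of a Chern class violate this.

\begin{lemma}\label{lem:bound}
Let $X$ be a classical stack with $\QCoh(X)$ dualizable. Then there are an integer $N\ge1$ and a map $f\colon M\to\OO$, surjective on the sheaves $\mathscr H^0$, with the following property. For every sheaf $\F$, every $n\ge N$ and every $\xi\colon\OO\to\F[n]$, we have $\xi f=0$.
\end{lemma}

\begin{proof}
A dualizable category is compactly assembled (Lurie 2018, Proposition~D.7.3.1). So $\OO$ is a filtered colimit of objects $M_i$ such that any map from $\OO$ to a direct sum factors through a finite subsum after restriction to $M_i$. As $\OO$ is coherent, some $f\colon M_i\to\OO$ is surjective on $\mathscr H^0$.

Suppose there are maps $\xi_j\colon\OO\to\F_j[n_j]$ with $n_j\to\infty$ and $\xi_jf\ne0$. By left completeness, $\bigoplus\F_j[n_j]=\prod\F_j[n_j]$. So the $\xi_j$ define a map to the direct sum, and $\xi_jf=0$ for almost all $j$. This is a contradiction.
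\end{proof}

Let $q\in1+tR$. The homomorphism $\mathbb Z\to\Gm$, $1\mapsto q$, makes $S^1=B\mathbb Z$ act on each $Y_m$. Let $Q_m=B(\Gm/\mathbb Z)$ be the homotopy quotient, a prestack over $R_m$. It is fibred over $BS^1$ with fibre $Y_m$, so
\[
  H^*(Q_m,\OO)=R_m[x],\qquad |x|=2.
\]
If $q=1$ in $R_m$, then $Q_m=Y_m\times BS^1$.

\begin{lemma}\label{lem:circle}
Let $g$ be a formal cocharacter of a stack $X$, and suppose that $\gamma_L$ lies in an open substack which is a scheme. Then there is $q=1+t^a$, $a\ge1$, such that every $g_m$ extends to a map $Q_m\to X$.
\end{lemma}

\begin{proof}
The complex $\mathbb T=R\Hom_R(\gamma^*\mathbb L_X,R)$ is bounded below, with finitely generated cohomology. Its negative cohomology is torsion. Choose $e$ such that $t^e$ kills the torsion of $H^i(\mathbb T)$ for all $i\le0$. Then $t^{2e}$ kills $H^i(\mathbb T\otimes R_m)$ for all $i<0$ and all $m$.

Let $q$ be arbitrary, and let $\phi\colon Q_m\to X$ extend $g_m$. Put $J=t^mR/t^{2m}R\cong R_m$. The obstruction to extending $\phi$ to $Q_{2m}$, compatibly with $g_{2m}$, is a class $o$ in $H^1$ of the fibre of
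\[
  R\Hom_{Q_m}(\phi^*\mathbb L_X,\OO\otimes J)\longrightarrow
  R\Hom_{Y_m}(g_m^*\mathbb L_X,\OO\otimes J).
\]
The right-hand side is the weight zero summand $C$ of $\mathbb T\otimes J$, and the left-hand side is $C^{hS^1}$. The cells of $BS^1$ give a complete filtration of the fibre, with quotients $C[-2j]$, $j\ge1$. The groups $H^1(C[-2j])$ are killed by $t^{2e}$, and they vanish for $j$ above a bound depending only on $\mathbb T$. So $t^Eo=0$ for some $E$ independent of $q$, $m$ and $\phi$.

Suppose $m>2E$, and put $m'=m-E$ and $J'=t^{m'}R/t^{2m'}R$. The obstruction for $\phi|_{Q_{m'}}$ is the image of $o$ under the natural map $J\to J'$. That map is $t^E$ times the $R$-linear map $t^m\mapsto t^{m'}$, so the image is zero. Thus $g_{2m-2E}$ extends to $Q_{2m-2E}$, and $2m-2E>m$.

Now take $a=2E+1$. Then $Q_a=Y_a\times BS^1$, so $g_a$ extends by projection. Iterating, we reach arbitrarily large $m$.
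\end{proof}

\begin{theorem}\label{thm:dual}
For a special stack $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\QCoh(X)$ is dualizable;
\item $\QCoh(X)\otimes\E\to\holim_\Delta(\QCoh(X_\bullet)\otimes\E)$ is an equivalence for every dg-category $\E$;
\item $\Loc$ is fully faithful;
\item $\Gamma(X,-)$ commutes with colimits and with tensoring by dg-categories;
\item $X$ has no ghost torus.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (iv) implies (iii). Applying (iii) to the module $\QCoh(X)\otimes\E$ gives (ii). Assume (ii), and let $\mathscr D=\colim\QCoh(X_\bullet)^\vee$. Then $\QCoh(X)=\Fun(\mathscr D,\Mod_k)$, and (ii) says that $\Fun(\mathscr D,\Mod_k)\otimes\E\cong\Fun(\mathscr D,\E)$ for all $\E$. So $\mathscr D$ is dualizable with dual $\QCoh(X)$, which proves (i).

\smallskip
(v)$\Rightarrow$(iv). Take $X'=[X''/G]$ and $W$ as in Lemma~\ref{lem:modify}, and let $Z$ be the reduced complement of $W$. By Noetherian induction, $Z$ is absolute. By Proposition~\ref{prop:safe}, $X''$ is absolute. Hence so are the morphism $X'\to BG$ and the stack $X'$.

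The morphism $h\colon X'\sqcup Z\to X$ is schematic and proper, hence right absolute. Let $\mathscr J$ be the thick ideal generated by $h_*\OO$. It contains all $\OO_Z$-modules, and so all bounded coherent complexes supported on $Z$. The cone of $\OO_{X_\red}\to h_*\OO_{X'}$ is such a complex, so $\OO_{X_\red}\in\mathscr J$. Then $\mathscr J$ contains all bounded coherent complexes, and in particular $\OO_X$. Thus $h_*\OO$ is descendable, and $X$ is absolute by Lemma~\ref{lem:desc}.

\smallskip
(i)$\Rightarrow$(v). Suppose that $g$ is a ghost torus. Modules over an algebra in a dualizable category form a dualizable category. So (i) passes to field extensions and to locally closed substacks. We may therefore assume that $k=K$, that $X$ is reduced, and that the closure $Z$ of $\gamma_K$ is a stratum. Let $Z\to B\mathrm{GL}_r$ classify its faithful bundle. The weights $w_1,\dots,w_r$ of the closed cocharacter on this bundle are not all zero.

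Let $I$ be the ideal of $Z$, and put $Z_m=V(I^m)$. The ring $H^*((B\mathrm{GL}_r)_\dR,\OO)$ is the de Rham cohomology of $B\mathrm{GL}_r$. Pulling back the class $\mathrm{ch}_2$ along
\[
  Z_m\to(Z_m)_\dR=Z_\dR\to(B\mathrm{GL}_r)_\dR,
\]
we get classes $c_m\in H^4(Z_m,\OO)$. With $f$ and $N$ as in Lemma~\ref{lem:bound}, the maps $c_m^N\colon\OO\to\OO_{Z_m}[4N]$ satisfy $c_m^Nf=0$ for all $m$.

Lift $g$ to $\widetilde X$ as in Lemma~\ref{lem:trivialize}. Pull back $f$ to $\widetilde X$, and $c_m$ to the classical preimage $\widetilde Z_m$ of $Z_m$. Put $M'=\tau^{\ge-4N}M$. Then $f$ factors through a map $f'\colon M'\to\OO$, and still $c_m^Nf'=0$. The map $f$ has sections locally on $X$, so it has one over the affine scheme $\widetilde X[1/s]$. As $M'$ is bounded below, we have $H^0(\widetilde X[1/s],M')=H^0(\widetilde X,M')[1/s]$. Hence some power $s^e\colon\OO\to\OO$ factors through $f'$, and
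\begin{equation}\label{eq:kill}
  s^ec_m^N=0\quad\text{in }H^{4N}(\widetilde Z_m,\OO)\quad\text{for all }m.
\end{equation}

By Lemma~\ref{lem:circle}, the lift of $g_m$ extends to $\phi_m\colon Q_m\to\widetilde X$, with $q\ne1$ independent of $m$. Since $I$ maps into $tR$, the map $\phi_m$ factors through $\widetilde Z_m$. We compute $\phi_m^*c_m$. A map from $Q_m$ to $(B\mathrm{GL}_r)_\dR$ is the same as a vector bundle on the reduction $Q_1=B\Gm\times BS^1$. As $BS^1$ is simply connected, this bundle is pulled back from $B\Gm$, where it has weights $w_i$. So our map factors through the projection
\[
  Q_m=B(\Gm/\mathbb Z)\longrightarrow B(\Gm/\widehat{\mathbb G}_m)=(B\Gm)_\dR .
\]
The class $\mathrm{ch}_2$ becomes $\frac12(\sum w_i^2)u^2$, where $u$ spans $H^2((B\Gm)_\dR,\OO)$.

Consider the class $(B\Gm)_\dR\to B^2\widehat{\mathbb G}_m\xrightarrow{\log}B^2\Ga$. Its restriction to $Q_m$ is the composite $Q_m\to B^2\mathbb Z\to B^2\Ga$ given by $1\mapsto\log q$, that is, $(\log q)x$. This is non-zero for large $m$, so the class is a non-zero multiple of $u$. Hence
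\[
  \phi_m^*c_m=\lambda(\log q)^2x^2,\qquad\lambda\in K^\times .
\]
Now \eqref{eq:kill} says that $(\gamma^*s)^e(\log q)^{2N}$ vanishes in $R_m$ for every $m$. But this is a non-zero element of $R$, a contradiction.
\end{proof}

\subsection{1-affineness}

\begin{proposition}\label{prop:cons}
Let $X$ be smooth and safe, with $\pi_{2i}(X,x)=0$ for all $i\ge2$ and all $x$. Then $\Gamma(X,-)$ reflects equivalences.
\end{proposition}

\begin{proof}
Let $p\colon U\to X$ be an affine atlas, and put $F=U\times_XU$ and $B=\RG(F,\OO)$. The stack $F$ is smooth, and $\pi_i(F)=\pi_{i+1}(X)$ for $i\ge1$. So $F$ is safe, and $p$ is absolute. Consider the adjunction
\[
  \Lambda=-\otimes_B\OO\colon\Mod_B\rightleftarrows\QCoh(F)\colon\RG .
\]

\emph{Step 1: the counit $\Lambda\RG(N)\to N$ is invertible if $N$ is bounded below.} This may be checked after tensoring with the geometric residue fields of $U\times U$. These have finite Tor-dimension, so we may replace $F$ by a geometric fibre of $F\to U\times U$. A non-empty fibre is a derived loop group $G=\Omega_xX$.

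Let $H$ be the kernel of the map from the classical truncation of $G$ to $\pi_1(X,x)$. It is a smooth connected group stack with unipotent homotopy groups. The classical truncation of $S=G/H$ is $\pi_1(X,x)$, so $S$ is an affine dg-scheme. Then every $H$-torsor on $S$ is trivial, and $G\cong S\times H$. Both sides of the counit commute with filtered colimits of complexes with a common lower bound. So we may assume that $N$ lies in the heart, and, as $\pi_1(H)$ is unipotent, that it is pulled back from $S$. In that case, the claim follows from $B=\OO(S)\otimes\RG(H,\OO)$.

\emph{Step 2: $\QCoh(F)$ is compactly generated, and its compact objects are bounded below.} The geometric residual gerbes of $F$ are the stacks $H$ above. By Example~\ref{ex:EM} and the hypothesis, they are products of stacks $B^d\Ga$ with $d=1$ or $d$ even. Spreading out, we can decompose $F$ into strata $Z$, each with a finite \'etale cover by the product of a smooth affine scheme and such stacks. By Example~\ref{ex:EM}, each $\QCoh(Z)$ then has a bounded compact generator.

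We add the strata one at a time. Let $i\colon Z\to F_1$ be a closed stratum of an open substack $F_1$. It is a regular immersion. So $i_*$ preserves compact objects, and its image generates the complexes supported on $Z$. By Theorem~\ref{thm:dual}, $\QCoh(F_1)$ is dualizable. We now use Efimov (2024, Proposition~3.3): if the quotient of a dualizable category by a set of compact objects is compactly generated, so is the category itself. By induction, $\QCoh(F)$ is compactly generated.

A compact object has compact, hence bounded, restriction to each stratum. Its local cohomology along $Z$ is therefore bounded below, since locally it is a filtered colimit of iterated extensions of one shift of that restriction. By induction on the strata, the object is bounded below.

\emph{Step 3.} Let $N$ be compact. By Steps 1 and 2, it is a filtered colimit of images of perfect $B$-modules, hence a retract of one. As $\Lambda$ is fully faithful on perfect modules, $N=\Lambda N'$ with $N'$ perfect. The map $R\Hom(N',M)\to R\Hom(N,\Lambda M)$ is invertible for $M=B$, hence for all $M$. So $\Lambda$ has a fully faithful left adjoint.

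Now $\Lambda$ is the value on $U$ of the morphism $\Mod_{p_*\OO}(\one)\to p_*\one$ in $\ShvCat(X)$. Having a fully faithful left adjoint is a local property. So $p_*\one$ is a retract of $\Mod_{p_*\OO}(\one)$. By the projection formula, $\C(U)=\Gamma(X,p_*\one\otimes\C)$ is a natural retract of $\Mod_{p_*\OO}\Gamma(X,\C)$. This proves the claim.
\end{proof}

\begin{theorem}\label{thm:aff}
A special stack $X$ is 1-affine if and only if it has no ghost torus and $\pi_{2i}(X,x)=0$ for all $i\ge2$ and all geometric points $x$.
\end{theorem}

\begin{proof}
Assume both conditions. Then $X$ is absolute by Theorem~\ref{thm:dual}. Let $\Phi$ be a morphism in $\ShvCat(X)$ which is an equivalence on global sections. We must show that it is an equivalence.

If $v\colon V\to X$ is affine or projective, then $v_*\one$ is the sheaf of modules over an algebra in $\QCoh(X)$. The algebra is $v_*\OO$ in the first case. In the second, it is $v_*\mathscr{E}nd(\OO\oplus\dots\oplus\OO(d))$, with $\OO(1)$ relatively very ample and $d$ large. So $v^*\Phi$ is again an equivalence on global sections.

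Take $X''\to X'$ and $h\colon X'\sqcup Z\to X$ as in the proof of Theorem~\ref{thm:dual}. Both $X''$ and $Z$ inherit the condition on $\pi_{2i}$. Then $\Phi$ is an equivalence on $X''$ by Proposition~\ref{prop:cons}, and hence on $X'$. It is one on $Z$ by Noetherian induction. So $\Mod_{h_*\OO}(\Phi)$, a retract of $h_*h^*\Phi$, is an equivalence. As $h_*\OO$ is descendable, $\Phi$ is an equivalence.

Conversely, let $X$ be 1-affine. It has no ghost torus, by Theorem~\ref{thm:dual}. Suppose that $\pi_{2i}(X,x)$ has a non-zero $K$-point $y$, with $i\ge2$. Let $Y$ be the universal cover of the residual gerbe of $x$ over $K$. The map $Y\to X$ is a composite of affine morphisms and an immersion, so pushforward along it reflects equivalences. Hence $\Gamma(Y,-)$ reflects equivalences. We construct a non-zero sheaf on $Y$ without global sections.

Let $p\colon\Spec K\to Y$ be the base point, and put $\mathscr P=p_*\one$. The group $\Omega Y(K)$ acts on $\Spec K$ over $Y$, hence on $\mathscr P$. So $y\in\pi_{2i-1}(\Omega Y(K))$ gives a natural transformation $\mathrm{id}[2i-2]\to\mathrm{id}$ of $\mathscr P$. Let $\mathscr P_y\subset\mathscr P$ be the subsheaf on which it is invertible. On $\Gamma(Y,\mathscr P)=\Mod_K$ the transformation is zero, so $\Gamma(Y,\mathscr P_y)=0$.

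The fibre of $\mathscr P$ at $p$ is $\QCoh(\Omega Y)$, and the group acts on it by translations. So on the stalk of an object at the base point, $y$ acts as the monodromy along $y\colon S^{2i-1}\to\Omega Y$. By Example~\ref{ex:EM}, some map $\Omega Y\to B^{2i-1}\Ga$ sends $y$ to $1$. The pullback of the module $K[y^{\pm1}]$ is then a non-zero object of the fibre of $\mathscr P_y$. This is a contradiction.
\end{proof}

\subsection{Moduli of complexes}

Let $\mathscr A$ be a small smooth and proper dg-category. Let $\mathscr M$ be the classical truncation of its moduli of objects (To\"en and Vaqui\'e 2007). At an object $E$, we have $\pi_1=\operatorname{Aut}(E)$ and $\pi_i=\operatorname{Ext}^{1-i}(E,E)$ for $i\ge2$. So its quasi-compact open substacks are special.

\begin{corollary}\label{cor:moduli}
Let $X\subset\mathscr M$ be a quasi-compact open substack.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
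\item $\QCoh(X)$ is dualizable if and only if no object of $X(K[[t]])$, for any algebraically closed $K\supset k$, has a non-zero direct summand that vanishes over $K((t))$.
\item $X$ is 1-affine if and only if, in addition, $\operatorname{Ext}^{-j}(E,E)=0$ for all geometric points $E$ of $X$ and all odd $j\ge3$.
\item If $X$ contains an object $E\oplus E[1]\oplus E'$ with $E\ne0$, then $\QCoh(X)$ is not dualizable. The same holds for the derived enhancement of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
A map $Y_m\to\mathscr M$ is a graded object over $R_m$. In a compatible system of these, each weight space comes from an object over $R$. So a formal cocharacter of $X$ is an object of $X(R)$ with a finite decomposition $\bigoplus E_w$. It is a ghost torus exactly when $\bigoplus_{w\ne0}E_w$ is non-zero and vanishes over $L$. Now (i) and (ii) follow from Theorems~\ref{thm:dual} and~\ref{thm:aff}.

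For (iii), the object $\operatorname{cone}(t\colon E\otimes R\to E\otimes R)\oplus(E'\otimes R)$ has the given closed fibre. It lies in $X(R)$ because $X$ is open. Finally, dualizability passes from the derived enhancement to its closed substack $X$.
\end{proof}

For $\mathscr A=k$, the complexes $0$ and $k\oplus k[1]$ form an open substack of the stack of perfect complexes. It is a smooth 2-stack with two points, and its derived category is not dualizable.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Arkhipov, S. and S. \O rsted (2018). Homotopy limits in the category of dg-categories in terms of $\mathrm A_\infty$-comodules. arXiv preprint.
\item Block, J., J. Holstein and Z. Wei (2017). Explicit homotopy limits of dg-categories and twisted complexes. \emph{Homology Homotopy Appl.} 19.
\item Drinfeld, V. and D. Gaitsgory (2013). On some finiteness questions for algebraic stacks. \emph{Geom. Funct. Anal.} 23.
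\item Efimov, A. (2024). K-theory and localizing invariants of large categories. arXiv:2405.12169.
\item Elkik, R. (1973). Solutions d'\'equations \`a coefficients dans un anneau hens\'elien. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 6.
\item Gaitsgory, D. (2015). Sheaves of categories and the notion of 1-affineness. \emph{Contemp. Math.} 643. arXiv:1306.4304.
\item Gaitsgory, D. and N. Rozenblyum (2017). \emph{A Study in Derived Algebraic Geometry}. Amer. Math. Soc.
\item Hall, J., A. Neeman and D. Rydh (2019). One positive and two negative results for derived categories of algebraic stacks. \emph{J. Inst. Math. Jussieu} 18.
\item Hekking, J., A. A. Khan and D. Rydh (2025). Deformation to the normal bundle and blow-ups via derived Weil restrictions. arXiv:2511.19412.
\item Kresch, A. (1999). Cycle groups for Artin stacks. \emph{Invent. Math.} 138.
\item Lurie, J. (2011). Derived algebraic geometry VIII: Quasi-coherent sheaves and Tannaka duality theorems. Preprint.
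\item Lurie, J. (2018). \emph{Spectral Algebraic Geometry}. Preprint.
\item Mathew, A. (2016). The Galois group of a stable homotopy theory. \emph{Adv. Math.} 291.
\item Pascaleff, J., E. Pavia and N. Sibilla (2025). Higher Koszul duality and $n$-affineness. arXiv:2504.16935.
\item Pridham, J. P. (2013). Presenting higher stacks as simplicial schemes. \emph{Adv. Math.} 238.
\item Stefanich, G. (2025). Dualizability of derived categories of algebraic stacks. arXiv:2509.14231.
\item Temkin, M. (2018). Functorial desingularization over $\mathbf Q$: boundaries and the embedded case. \emph{Israel J. Math.} 224.
\item To\"en, B. (2005). Anneaux de Grothendieck des $n$-champs d'Artin. arXiv:math/0509098.
\item To\"en, B. (2006). Champs affines. \emph{Selecta Math.} 12.
\item To\"en, B. and M. Vaqui\'e (2007). Moduli of objects in dg-categories. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40.
\end{list}
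\endgroup

\end{document}
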